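# The modal logics of proper and $\omega_1$-preserving forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A definable class $\Gamma$ of forcing notions interprets $\Box$ as truth in all $\Gamma$-extensions. For the class of all forcing notions, the $\mathsf{ZFC}$-provable principles of this modality form the logic $\mathsf{S4.2}$. For proper forcing and for $\omega_1$-preserving forcing, Hamkins, Leibman and Löwe obtained the upper bounds $\mathsf{S4.3}$ and $\mathsf{S4.tBA}$, and left the exact logics undetermined. We show that both logics are $\mathsf{S4}$. The same holds for semiproper, stationary-set-preserving and subcomplete forcing, and for forcing that adds no reals. The proof runs a Solovay function along the ordinals, as Mojtahedi, Pakhomov and Soldà did for infinitary provability. In place of a list of proofs it uses a definable sequence that forcing can prolong at will but cannot rewrite. For $\omega_1$-preserving forcing this sequence can be kept finite. As a result, over $L$, the logic of $\omega_1$-preserving forcing in the language with countable conjunctions is that of all preorders. In this language the logic of proper forcing is strictly larger.

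## 1 Introduction

The modal logic $\mathsf{S4}$ is the normal logic with the axioms $\Box p\to p$ and $\Box p\to\Box\Box p$. It is complete for finite preorders. It is also sound when $\Box\varphi$ is read as "$\varphi$ holds in every extension by a forcing notion from $\Gamma$", provided that $\Gamma$ contains the trivial forcing and is closed under two-step iteration. Hamkins and Löwe (2008) proposed to determine all provable principles of such modalities, in analogy with the theorem of Solovay (1976) on provability. For the class of all forcing notions they obtained $\mathsf{S4.2}$, the extension of $\mathsf{S4}$ by $\Diamond\Box p\to\Box\Diamond p$. Our subject is the corresponding problem for the standard classes that preserve $\omega_1$ but may collapse larger cardinals.

Exact answers are known for several classes whose extensions can be amalgamated, such as countably closed forcing (Hamkins, Leibman and Löwe 2015) and $\sigma$-centered forcing (Ya'ar 2017). Proper forcing is different: a Suslin tree can be given a branch or be specialized, but not both, so $\mathsf{S4.2}$ fails (Hamkins and Löwe 2008). Hamkins, Leibman and Löwe proved that the logic of proper forcing is contained in $\mathsf{S4.3}$. For $\omega_1$-preserving forcing they proved the better bound $\mathsf{S4.tBA}$, the least modal companion of Medvedev's logic. Both bounds are strictly stronger than $\mathsf{S4}$. Related bounds, motivated by c.c.c. forcing, were studied by Inamdar (2013) and Xiao (2024).

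We prove that, if $\mathsf{ZFC}$ is consistent, the provable principles are exactly $\mathsf{S4}$ for each of six classes: proper, semiproper, stationary-set-preserving, subcomplete and $\omega_1$-preserving forcing, and forcing that adds no reals (Theorem 6.2). For each class a single translation witnesses the unprovability of all non-theorems.

The method comes from Mojtahedi, Pakhomov and Soldà (2026). They embed Kripke models into infinitary provability over admissible sets by a Solovay function defined on the ordinals. The function climbs through the model in response to set-sized witnesses, and converse well-foundedness carries it through limit stages. They point out that the construction depends on a well-ordering of the witnesses that fits the modality. For forcing, the required fit is that no extension can insert a new witness before an old one. We call a definable sequence of witnesses a *ledger* if it has this property and can be prolonged by any chosen entry.

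Most of the work lies in constructing ledgers. For $\omega_1$-preserving forcing we record which cardinals of $L$ have acquired countable cofinality. Proper forcing cannot make such changes, so there we use a coding device of Moore (2005), and require each entry to contain evidence that all earlier positions are closed.

Finally, for $\omega_1$-preserving forcing we construct a ledger that is finite in every extension. This is a forcing counterpart of the universal algorithm of Woodin (2011). The passage from such universal finite objects to $\mathsf{S4}$ is due to Hamkins (2018), and was used for end-extensions of models of set theory by Hamkins and Woodin (2017) and Hamkins and Williams (2021). With a finite ledger the Solovay function needs no well-foundedness assumption, and we obtain an exact completeness theorem for the infinitary language (Theorem 6.4).

## 2 Modal logics of forcing classes

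This section fixes the two modal languages and their interpretations. A *preorder model* is a Kripke model $\mathcal K=(K,\preceq,\Vdash)$ with $\preceq$ reflexive and transitive. A *root* is a point below all points. We call $\mathcal K$ *conversely well-founded* if the strict part of $\preceq$ has no infinite ascending sequence.

### 2.1 The finitary language

A *forcing class* is a class $\Gamma$ of posets, defined without parameters, that provably in $\mathsf{ZFC}$ contains the trivial poset and is closed under two-step iteration. The definition is reinterpreted in each extension. The six classes above are forcing classes, and all of them preserve $\omega_1$; see Shelah (1998) and, for subcomplete forcing, Jensen (2014). "Stationary-set-preserving" refers to subsets of $\omega_1$. As usual, talk of generic extensions abbreviates statements about the forcing relation.

**Definition 2.1.** A *$\Gamma$-translation* assigns to each variable $p_n$ a sentence $p_n^*$ of set theory. It commutes with the Boolean connectives, and $(\Box B)^*$ is the sentence "every poset in $\Gamma$ forces $B^*$". The logic $\mathsf{ML}(\Gamma)$ consists of the formulas $B$ such that $\mathsf{ZFC}\vdash B^*$ for all $\Gamma$-translations.

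The two closure conditions on $\Gamma$ give $\mathsf{S4}\subseteq\mathsf{ML}(\Gamma)$; see Hamkins, Leibman and Löwe (2015).

### 2.2 The infinitary language

Infinitary formulas are built from the variables $p_n$ by $\neg$, $\Box$ and countable conjunctions. Let $\mathsf{S4}_{\omega_1}$ be the set of those that are true in all preorder models.

**Remark 2.2.** Let $B^+$ result from $B$ by recursively replacing $\Box C$ with $C\wedge\Box C$. Then $B\in\mathsf{S4}_{\omega_1}$ iff $B^+$ is true in all transitive models. By the soundness and completeness theorems of Mojtahedi, Pakhomov and Soldà (2026), this holds iff the negation normal form of $B^+$ is derivable in their calculus $\mathcal S\mathsf{K4}_{\omega_1}$.

**Definition 2.3.** Let $W$ be a countable transitive model of $\mathsf{ZFC}$. Its $\Gamma$-extensions are preordered by the relation of being a $\Gamma$-extension. An *interpretation* is a first-order formula $\psi(x)$ with parameters from $W$. It turns this preorder into a Kripke model, in which $p_n$ is true at $N$ iff $N\models\psi(n)$. We let $\mathsf{ML}_{\omega_1}(\Gamma,W)$ be the set of formulas in $H_{\omega_1}^W$ that are true at $W$ under every interpretation.

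Clearly $\mathsf{S4}_{\omega_1}\cap H_{\omega_1}^W\subseteq\mathsf{ML}_{\omega_1}(\Gamma,W)$.

**Lemma 2.4.** *If a formula $B\in H_{\omega_1}^W$ is not in $\mathsf{S4}_{\omega_1}$, then $B$ fails at the root of a preorder model $\mathcal K\in W$ with $K\subseteq\omega$.*

*Proof.* Take a point refuting $B$ in some preorder model. Close it under choices of witnesses for the failure of boxed subformulas of $B$. This gives a countable rooted countermodel. The existence of such a model, together with a truth assignment to the subformulas of $B$, is $\Sigma^1_1$ in a code for $B$. It is therefore absolute to $W$. ∎

## 3 Ledgers

We now define the object that will drive the Solovay function. As a warm-up we give a short construction that already covers three of our six classes.

**Definition 3.1.** A *$\Gamma$-ledger* is a parameter-free definition that gives, in each $\Gamma$-extension $M$ of $L$, a sequence $s^M$ of natural numbers of some ordinal length, such that:

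- **(L1)** $s^L$ is empty;
- **(L2)** if $N$ is a $\Gamma$-extension of $M$, then $s^M$ is an initial segment of $s^N$;
- **(L3)** for each $M$ and each $n<\omega$, some $\Gamma$-extension $N$ of $M$ has $s^N=s^M{}^\frown\langle n\rangle$.

The ledger is *finite* if every $s^M$ is finite.

Throughout Sections 3–5, all models are set-generic extensions of $L$ with the same $\omega_1$ as $L$. A *cell* is an ordinal of the form
$$\kappa_{\alpha,n}=\aleph^L_{\omega\cdot\alpha+n+2}\qquad(\alpha\in\mathrm{Ord},\ n<\omega).$$
Cells are regular in $L$ and larger than $\omega_1$. In each of our models, all sufficiently large successor cardinals $\mu$ of $L$ are still regular and satisfy $\mu^\omega=\mu$.

**Lemma 3.2.** *If a cell $\kappa$ has cofinality at most $\omega_1$ in $M$, then $|\kappa|^M=\omega_1$. In that case no $\omega_1$-preserving forcing over $M$ changes the cofinality of an ordinal $\beta\le\kappa$.*

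*Proof.* Since $0^\sharp$ does not exist in $M$, Jensen's covering lemma applies: every uncountable set of ordinals is contained in a constructible set of the same cardinality (Devlin and Jensen 1975). So $\kappa$ has a constructible cofinal subset of size $\omega_1$ in $M$. This subset has order type $\kappa$, because $\kappa$ is regular in $L$. Hence every $\beta\le\kappa$ has cofinality at most $\omega_1$, and such cofinalities cannot change while $\omega_1$ is preserved. ∎

We also need a variant of the forcing of Namba (1971). It is proved in the Appendix.

**Lemma 3.3.** *For every nonempty countable set $R$ of regular cardinals $\ge\omega_2$ there is a poset $\mathrm{Nm}(R)$ with the following property. An uncountable regular cardinal has countable cofinality in the extension iff it belongs to $R$. In particular, $\omega_1$ is preserved.*

The poset $\mathrm{Nm}(\{\omega_2\})$ is the usual Namba forcing. Under $\mathsf{CH}$ it adds no reals and is subcomplete. Every $\sigma$-closed poset has these two properties as well (Jensen 2014).

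**Theorem 3.4.** *Each of the following classes has a ledger: $\omega_1$-preserving forcing, forcing that adds no reals, and subcomplete forcing.*

*Proof.* List in increasing order the cells $\kappa_{\alpha,n}$ that have countable cofinality in $M$. Let $s^M$ be the sequence of their second indices $n$. By Lemma 3.2 these cells lie below $\omega_2^M$, so they form a set. The same lemma gives (L2), and (L1) is clear.

For (L3), take $\kappa=\kappa_{\alpha,n}$ with $\alpha$ sufficiently large, and write $\kappa=\mu^+$. Force with $\mathrm{Col}(\omega_1,\mu)$. No cell acquires countable cofinality. Afterwards $\mathsf{CH}$ holds, $\kappa=\omega_2$, and all larger cells are regular. Thus $\kappa$ is the only cell of cofinality $\omega_2$. Namba forcing now adds exactly $\kappa$ to the list. ∎

## 4 A ledger for proper forcing

Proper forcing never makes an uncountable cofinality countable, so it needs entries of another kind. Moore (2005), in his proof of the principle $\upsilon_{\mathrm{AC}}$, showed how a subset of $\omega_1$ can be stored in the way an ordinal is collapsed. We recall this in Sections 4.1 and 4.2.

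Storage alone does not give (L2), because a cell that has been skipped might be used later. We repair this in two steps. First we show that $\sigma$-closed forcing can permanently spoil an unused cell. Then we count a cell as an entry only if the set stored in it codes evidence that every earlier cell is used or unusable.

In this section all extensions preserve stationary subsets of $\omega_1$. In $L$, fix the least sequence $\langle C_\delta\rangle$ assigning to each countable limit ordinal $\delta$ a cofinal subset of type $\omega$. Fix also the least partition $\langle E_\xi:\xi<\omega_1\rangle$ of the countable limit ordinals into stationary sets with $\min E_\xi>\xi$. For $A\colon\omega_1\to2$ and $\delta\in E_\xi$, put $\hat A(\delta)=A(\xi)$.

### 4.1 Filtrations

For a cell $\kappa$, let $X_\kappa$ be the set of countable $x\subseteq\kappa$ such that $x\cap\omega_1$ is an ordinal. Write $x\sqsubset y$ if
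$$x\subseteq y,\qquad x\cap\omega_1<y\cap\omega_1,\qquad \sup x<\sup y.$$
Suppose that $x\sqsubset y$ and that both $y\cap\omega_1$ and $\operatorname{otp}y$ are limit ordinals. Let $C^y$ be the image of $C_{\operatorname{otp}y}$ under the increasing enumeration of $y$. The numbers
$$u(x,y)=|C_{y\cap\omega_1}\cap x|,\qquad v(x,y)=|C^y\cap\sup x|$$
are finite and monotone in $x$. Put $c(x,y)=0$ if $u(x,y)<v(x,y)$, and $c(x,y)=1$ otherwise.

A *chain* is a continuous $\sqsubset$-increasing sequence $\vec x$ in $X_\kappa$. It *shows $i$* at a limit index $\nu$ if $c(x_\eta,x_\nu)=i$ for all sufficiently large $\eta<\nu$. A *filtration* of $\kappa$ is a chain of length $\omega_1$ with union $\kappa$. Its existence implies $|\kappa|=\operatorname{cf}\kappa=\omega_1$. For a filtration put
$$S_i(\vec x)=\{x_\nu\cap\omega_1:\vec x\text{ shows }i\text{ at }\nu\}.$$

**Definition 4.1.** A filtration $\vec x$ *stores* $A\colon\omega_1\to2$ if it shows $\hat A(x_\nu\cap\omega_1)$ at every limit $\nu$. It *spoils* $\kappa$ if, for some $\xi$, both $S_0(\vec x)\cap E_\xi$ and $S_1(\vec x)\cap E_\xi$ are stationary. The cell $\kappa$ *stores $A$*, or *is spoiled*, if it has such a filtration.

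For a given $\vec x$, both properties are absolute between our models.

**Lemma 4.2.** *A cell stores at most one function, and a spoiled cell stores none.*

*Proof.* For filtrations $\vec x,\vec y$ of $\kappa$, there is a club of $\nu$ with $x_\nu=y_\nu$ and $x_\nu\cap\omega_1=\nu$. At a limit point of this club they cannot show different values. So $S_0(\vec x)\cap S_1(\vec y)$ is nonstationary. If $\vec x$ stores $A$, then $E_\xi\setminus S_{A(\xi)}(\vec x)$ is nonstationary for each $\xi$. Both claims follow, since each $E_\xi$ is stationary. ∎

### 4.2 Storing a function

Suppose that $\operatorname{cf}\kappa>\omega$. Let $\mathbb Q_\kappa$ consist of the chains of countable successor length, ordered by end-extension. It is $\sigma$-closed. Let $\mathbb Q^A_\kappa$ consist of those conditions that show $\hat A(x_\nu\cap\omega_1)$ at each limit $\nu$ in their domain. In both posets, for each $\beta<\kappa$, the conditions whose last term contains $\beta$ are dense.

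Put $\chi=(2^{\kappa^\omega})^+$ and $\theta=(2^\chi)^+$. A *submodel* is a countable $N\prec H_\theta$ with $\kappa\in N$. Every $x\in X_\kappa\cap N$ satisfies $x\sqsubset N\cap\kappa$. Call $N$ *$i$-good* if every club $\mathcal C\subseteq X_\kappa$ that belongs to $N$ has an element $x\in N$ with $c(x,N\cap\kappa)=i$.

The next two lemmas are essentially Moore's. We give the proofs because we also need the second one for $\mathbb Q_\kappa$.

**Lemma 4.3.** *If $\operatorname{cf}\kappa>\omega_1$, then every submodel is both $0$-good and $1$-good.*

*Proof.* Let $\mathcal C\in N$ be a club and put $y=N\cap\kappa$.

There is $\delta<\omega_1$ such that the sets $x\in\mathcal C$ with $x\cap\omega_1=\delta$ have suprema unbounded in $\kappa$. We may take $\delta\in N$. As $x$ ranges over such sets in $N$, the number $u(x,y)$ is constant and $v(x,y)$ is unbounded. This gives the value $0$.

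There is also $\gamma<\kappa$ such that for every $\delta<\omega_1$ some $x\in\mathcal C$ satisfies $\delta\subseteq x\subseteq\gamma$. We may take $\gamma\in N$. As $x$ ranges over the subsets of $\gamma$ in $\mathcal C\cap N$, the number $v(x,y)$ is bounded and $u(x,y)$ is unbounded. This gives the value $1$. ∎

**Lemma 4.4.** *Let $\mathbb P$ be $\mathbb Q_\kappa$ or $\mathbb Q_\kappa^A$, and let $N$ be an $i$-good submodel containing $\mathbb P$. In the second case assume $i=\hat A(N\cap\omega_1)$. Then each $p\in\mathbb P\cap N$ has an extension $q\in\mathbb P$ such that:*

1. *$q$ extends a member of $D\cap N$ for every dense $D\in N$;*
2. *the last term of $q$ is $N\cap\kappa$, and $q$ shows $i$ there.*

*Proof.* Put $y=N\cap\kappa$, and enumerate the dense sets in $N$ as $D_0,D_1,\dots$. We build a descending sequence of conditions $p_n\in N$, starting with $p_0=p$.

Given $p_n$, consider the countable $N'\prec H_\chi$ containing $\kappa,\mathbb P,p_n,D_n$. Their intersections with $\kappa$ include a club that belongs to $N$. By goodness and elementarity, there is such an $N'\in N$ for which $x=N'\cap\kappa$ satisfies $c(x,y)=i$.

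The sets $C_{y\cap\omega_1}\cap x$ and $C^y\cap\sup x$ are finite. So we can choose $z\in X_\kappa\cap N'$ that is $\sqsubset$-above the last term of $p_n$ and has $u(z,y)=u(x,y)$ and $v(z,y)=v(x,y)$. Let $p_{n+1}\in D_n\cap N'$ extend $p_n{}^\frown\langle z\rangle$. Each new term $z'$ satisfies $z\subseteq z'\subseteq x$, so $c(z',y)=i$ by monotonicity.

By density, the union of all terms of all $p_n$ is $y$. Hence $q=(\bigcup_np_n)^\frown\langle y\rangle$ is a condition with the required properties. ∎

**Corollary 4.5.** *If $\operatorname{cf}\kappa>\omega_1$, then $\mathbb Q^A_\kappa$ is proper, adds no countable sequences of ordinals, and forces that $\kappa$ stores $A$.*

*Proof.* The first two claims follow from Lemmas 4.3 and 4.4. The generic chain has union $\kappa$ and $\omega_1$ is preserved, so the chain has length $\omega_1$. ∎

### 4.3 Spoiling a cell

The following lemma applies however the cell has been treated by earlier forcing.

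**Lemma 4.6.** *If $\operatorname{cf}\kappa>\omega$ and $\kappa$ stores no function, then $\mathbb Q_\kappa$ forces that $\kappa$ is spoiled.*

*Proof.* Let $G_{\xi,i}$ be the set of $i$-good submodels $N$ with $N\cap\omega_1\in E_\xi$.

*Claim.* For some $\xi$, both $G_{\xi,0}$ and $G_{\xi,1}$ are stationary in $[H_\theta]^\omega$.

*Proof of the Claim.* If $\operatorname{cf}\kappa>\omega_1$, use Lemma 4.3. Otherwise $|\kappa|=\omega_1$ by Lemma 3.2. Suppose that the Claim fails. For each $\xi$ choose $A(\xi)<2$ and a club $\mathcal D_\xi$ disjoint from $G_{\xi,1-A(\xi)}$. Take a continuous $\in$-chain $\langle N_\nu:\nu<\omega_1\rangle$ of submodels in the diagonal intersection of the $\mathcal D_\xi$. Since $|\kappa|=\omega_1$, the sets $x_\nu=N_\nu\cap\kappa$ form a filtration.

Let $\nu$ be a limit, with $N_\nu\cap\omega_1\in E_\xi$. Then $\xi\in N_\nu$, because $\min E_\xi>\xi$. So $N_\nu\in\mathcal D_\xi$, and $N_\nu$ is not $(1-A(\xi))$-good. Thus there is a club $\mathcal C\in N_\nu$ such that $c(x,x_\nu)=A(\xi)$ for all $x\in\mathcal C\cap N_\nu$. For all large $\eta<\nu$ we have $\mathcal C\in N_\eta$, and hence $x_\eta\in\mathcal C\cap N_\nu$. Therefore $\vec x$ shows $A(\xi)$ at $\nu$. So $\kappa$ stores $A$, contrary to the hypothesis. This proves the Claim.

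Fix $\xi$ as in the Claim. Let $i<2$, let $p$ be a condition, and let $\dot C\in H_\theta$ name a club in $\omega_1$. Choose $N\in G_{\xi,i}$ containing $\mathbb Q_\kappa$, $p$ and $\dot C$. The condition $q$ of Lemma 4.4 forces
$$N\cap\omega_1\in\dot C\cap E_\xi\cap S_i(\vec x),$$
where $\vec x$ is the generic filtration. So this filtration spoils $\kappa$. ∎

### 4.4 Certificates

**Definition 4.7.** A function $A\colon\omega_1\to2$ is a *certificate for $\kappa$* if, for every cell $\beta<\kappa$, the class $L[A]$ contains one of the following:

- a cofinal map from $\omega$ to $\beta$;
- a filtration of $\beta$ that stores some function;
- a filtration that spoils $\beta$.

In the last clause stationarity is evaluated in the ambient model. A cell $\kappa$ is *marked* if it stores a certificate $A$ for $\kappa$. Its *value* is then the least $n<\omega$ with $A(n)=1$, or $0$ if there is none.

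For given $A$ and $\kappa$, being a certificate is absolute between our models. Together with Lemma 4.2, this gives the following observation.

> $(*)$ If a cell has countable cofinality, stores a function, or is spoiled, then no further extension changes whether it is marked, or changes its value.

**Theorem 4.8.** *Let $\Gamma$ be a forcing class that consists of stationary-set-preserving posets and contains every proper poset adding no countable sequences of ordinals. Then $\Gamma$ has a ledger. In particular, this holds for proper, semiproper and stationary-set-preserving forcing.*

*Proof.* Let $s^M$ list the values of the marked cells of $M$, taken in the order of the cells. These cells lie below $\omega_2^M$. In $L$ there are none, which gives (L1).

If $\kappa$ is marked in $M$, then $(*)$ applies to $\kappa$. By the certificate, it applies to all smaller cells too. So any newly marked cell lies above all old ones. This gives (L2).

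For (L3), fix $M$ and $n$. Choose a cell $\mu$ such that, in $M$, all cells $\ge\mu$ are regular and $\mu^\omega=\mu$. Let $\kappa=\mu^+$ be the next cell.

First force with the countable support product of the posets $\mathbb Q_\beta$, over all cells $\beta\le\mu$ that have uncountable cofinality and store nothing. This product is $\sigma$-closed and has size $\mu$. Call the extension $M_1$. Each factor spoils its cell, by Lemma 4.6. The product of the other factors is still $\sigma$-closed afterwards, so that cell is spoiled in $M_1$. Consequently $(*)$ applies in $M_1$ to every cell $\le\mu$, and the same cells are marked in $M_1$ as in $M$.

Since $\mathbb Q_\mu$ is a factor, $M_1$ satisfies $|\mu|=\omega_1$ and $\kappa=\omega_2=\kappa^\omega$. Choose a witness as in Definition 4.7 for each cell $\le\mu$. The set of these witnesses has hereditary size at most $\omega_1$, so it belongs to $L[A]$ for some $A\colon\omega_1\to2$. After a finite change, $n$ is the least point at which $A$ equals $1$.

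Now force with $\mathbb Q^A_\kappa$. By Corollary 4.5, the cell $\kappa$ becomes marked with value $n$. The smaller cells are unaffected, by $(*)$. The poset has size $\kappa$, so the larger cells remain regular and store nothing. Thus the new sequence is $s^M{}^\frown\langle n\rangle$. ∎

**Remark 4.9.** It would not suffice to ask that $\kappa$ store something and that a certificate for $\kappa$ exist somewhere. Spoiling the unused cells could then turn old stored functions into unwanted entries. Requiring the stored function itself to be the certificate prevents this.

## 5 A finite ledger for $\omega_1$-preserving forcing

The ledgers constructed so far have no bound on their length. We now combine changes of cofinality with the idea of a stored certificate. Each entry will carry a club in $\omega_1$. A club suitable for the next entry can always be forced, but infinitely many of them cannot coexist.

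Let $\langle a_\xi:\xi<\omega_1\rangle$ be the $L$-least sequence of pairwise almost disjoint infinite subsets of $\omega$. A club $C\subseteq\omega_1$ *settles* $k<\omega$ if $a_\xi\cap k$ is the same for all $\xi\in C$. We use two classical facts.

- Every stationary subset of $\omega_1$ contains a club in some extension with no new countable sequences of ordinals (Baumgartner, Harrington and Kleinberg 1976).
- For every $C\subseteq\omega_1$, some c.c.c. poset adds $r\subseteq\omega$ with $C=\{\xi:r\cap a_\xi\text{ is finite}\}$ (Jensen and Solovay 1970). In particular, $C\in L[r]$.

**Definition 5.1.** *Block $\alpha$* is the set of cells $\kappa_{\alpha,j}$ with $j<\omega$. It *carries* $r\subseteq\omega$ if, for every $j$,
$$(\operatorname{cf}\kappa_{\alpha,2j},\ \operatorname{cf}\kappa_{\alpha,2j+1})=\begin{cases}(\omega,\omega_1)&\text{if }j\in r,\\(\omega_1,\omega)&\text{if }j\notin r.\end{cases}$$

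**Lemma 5.2.** *Let $N$ be an $\omega_1$-preserving extension of $M$.*

1. *If block $\alpha$ carries a real in $M$, then for all $\beta\le\alpha$ and all $r$, block $\beta$ carries $r$ in $N$ iff it does so in $M$.*
2. *If block $\alpha$ carries $r$ in $N$, and the same cells of this block have countable cofinality in $M$ and in $N$, then it carries $r$ in $M$.*

*Proof.* In either case, cofinally many cells of block $\alpha$ have countable cofinality in $M$. By Lemma 3.2, all cells of all blocks $\le\alpha$ have the same cofinality in $M$ and in $N$. ∎

**Theorem 5.3.** *The class of $\omega_1$-preserving forcing notions has a finite ledger.*

*Proof.* In $M$, define $\alpha_k$ and $r_k$ by recursion on $k<\omega$, for as long as possible. Let $\alpha_k$ be the least ordinal above $\alpha_0,\dots,\alpha_{k-1}$ whose block carries a real $r_k$ such that $L[r_k]$ contains a club settling $k$. Put $s^M(k)=\min r_k$, with $\min\emptyset=0$.

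The recursion stops. Otherwise there would be clubs settling every $k$, and any two points $\xi,\xi'$ of their intersection would satisfy $a_\xi=a_{\xi'}$.

Condition (L1) is clear. Condition (L2) follows from Lemma 5.2(1), since the requirement on $r_k$ is absolute.

For (L3), let $k$ be the length of $s^M$, and fix $n$. The map $\xi\mapsto a_\xi\cap k$ is constant on a stationary set. Shoot a club through this set, and code the club by a real $r$. After a finite change, $\min r=n$. In the resulting model $M_1$, no ordinal has acquired countable cofinality.

Choose $\alpha$ such that all cells from block $\alpha$ onwards are regular in $M_1$, and put
$$R=\{\kappa_{\alpha,2j}:j\in r\}\cup\{\kappa_{\alpha,2j+1}:j\notin r\}.$$
Force with $\mathrm{Nm}(R)$, and then collapse $\sup R$ to $\omega_1$ with countable conditions.

A cell outside $R$ is either smaller than $\min R$ or regular in $M_1$, so its cofinality in $M_1$ is not in $R$. By Lemma 3.3, the cells that acquire countable cofinality are therefore exactly those in $R$. Hence block $\alpha$ now carries $r$. By Lemma 5.2(2), no other block begins to carry a real. In particular, no block above $\alpha$ carries one. Thus $\alpha_k=\alpha$, the recursion stops there, and the new sequence is $s^M{}^\frown\langle n\rangle$. ∎

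## 6 Solovay's construction and completeness

We can now embed Kripke models into the forcing extensions of $L$. The function $h$ below is modelled on the transfinite Solovay function of Mojtahedi, Pakhomov and Soldà (2026), with the ledger replacing their enumeration of proofs.

**Theorem 6.1.** *Let $s$ be a $\Gamma$-ledger, let $M$ be a $\Gamma$-extension of $L$, and let $\mathcal K\in M$ be a preorder model with $K\subseteq\omega$ and root $w_0$. Suppose that $s$ is finite or that $\mathcal K$ is conversely well-founded. Then in each $\Gamma$-extension $N$ of $M$ one can define a point $\ell^N\in K$, uniformly from $\mathcal K$ and the length of $s^M$, such that:*

1. *$\ell^M=w_0$;*
2. *the points $\ell^{N'}$, for $\Gamma$-extensions $N'$ of $N$, are exactly the points $w\succeq\ell^N$.*

*If $p_n$ is interpreted as "$\mathcal K,\ell\Vdash p_n$", then a modal formula holds at $N$ iff it holds at $\ell^N$ in $\mathcal K$.*

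*Proof.* By (L2) we can write $s^N=s^M{}^\frown t$. Let $\tau$ be the length of $t$. We define a weakly ascending function $h\colon\tau+1\to K$. Put $h(0)=w_0$ and
$$h(\alpha+1)=\begin{cases}t(\alpha)&\text{if }t(\alpha)\in K\text{ and }h(\alpha)\preceq t(\alpha),\\h(\alpha)&\text{otherwise.}\end{cases}$$
If there is a limit stage $\lambda\le\tau$, then $\mathcal K$ is conversely well-founded, and by absoluteness it is so in $N$. The earlier values of $h$ are pairwise comparable, so some of them are $\preceq$-greatest. Let $h(\lambda)$ be the numerically least of these. Finally, put $\ell^N=h(\tau)$.

Item 1 is immediate. By (L2), the function computed in $N'$ extends the one computed in $N$, so $\ell^N\preceq\ell^{N'}$. Conversely, given $w\succeq\ell^N$, use (L3) to append $w$ to the ledger. Then $\ell^{N'}=w$. This proves item 2.

The last assertion follows by induction on the formula, using item 2 for $\Box$. ∎

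For each finitary formula this argument takes place within $\mathsf{ZFC}$. For infinitary formulas it is read over a countable transitive model, as in Definition 2.3.

**Theorem 6.2.** *Let $\Gamma$ be the class of proper, semiproper, stationary-set-preserving, subcomplete or $\omega_1$-preserving forcing notions, or the class of those that add no reals. If $\mathsf{ZFC}$ is consistent, then*
$$\mathsf{ML}(\Gamma)=\mathsf{S4}.$$
*Moreover:*

1. *in every model of $\mathsf{ZFC}+V=L$, the formulas true under all $\Gamma$-translations are exactly the theorems of $\mathsf{S4}$;*
2. *there is one $\Gamma$-translation such that, for all $B$, we have $\mathsf{ZFC}\vdash B^*$ iff $\mathsf{S4}\vdash B$.*

*Proof.* Soundness was noted in Section 2.1. By Theorems 3.4 and 4.8, $\Gamma$ has a ledger.

If $\mathsf{S4}\nvdash B$, then $B$ fails at the root of a finite preorder model in which only variables of $B$ are ever true. Apply Theorem 6.1 with $M=L$. The model is definable and $s^L$ is empty, so the resulting translation needs no parameters. It satisfies $\mathsf{ZFC}+V=L\vdash\neg B^*$. This proves item 1 and the displayed equality.

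For item 2, consider all finite preorder models in which only finitely many variables are ever true. Let $\mathcal K$ be a primitive recursive presentation of their disjoint union, with a new root added. Provably, $\mathcal K$ is conversely well-founded. Take the translation given by Theorem 6.1 for $M=L$. If $\mathsf{S4}\nvdash B$, then $B$ fails in one of the finite components, so $\mathsf{ZFC}+V=L\vdash\neg(\Box B)^*$. But $\mathsf{ZFC}\vdash B^*$ would give $\mathsf{ZFC}\vdash(\Box B)^*$, contradicting consistency. ∎

**Remark 6.3.** Hamkins, Leibman and Löwe (2015) separate $\mathsf{S4.tBA}$ from $\mathsf{S4}$ by the following principle: if three mutually incompatible statements are each possibly necessary, then one can exclude the third while keeping the other two possibly necessary. Theorem 6.2 shows that this principle fails in $L$ for all six classes.

For $\omega_1$-preserving forcing, the finite ledger gives more.

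**Theorem 6.4.** *Let $\Gamma$ be the class of $\omega_1$-preserving forcing notions. Let $W$ be a countable transitive model of $\mathsf{ZFC}+V=L$, or any $\Gamma$-extension of such a model. Then*
$$\mathsf{ML}_{\omega_1}(\Gamma,W)=\mathsf{S4}_{\omega_1}\cap H_{\omega_1}^W.$$

*Proof.* One inclusion was noted after Definition 2.3. Let $B\in H_{\omega_1}^W$ be a formula outside $\mathsf{S4}_{\omega_1}$, and take $\mathcal K\in W$ from Lemma 2.4. Apply Theorem 6.1 to $\mathcal K$ and the ledger of Theorem 5.3. Under the resulting interpretation, $B$ fails at $W$. ∎

The corresponding statement for proper forcing is false. So the infinitary language distinguishes two classes that have the same finitary logic.

**Theorem 6.5.** *Let $\Gamma$ be the class of proper forcing notions. The formula*
$$\bigwedge_{n<\omega}\Box\Diamond\Box p_n\ \to\ \Diamond\bigwedge_{n<\omega}p_n$$
*belongs to $\mathsf{ML}_{\omega_1}(\Gamma,W)$ for every countable transitive $W\models\mathsf{ZFC}$, but does not belong to $\mathsf{S4}_{\omega_1}$.*

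*Proof.* The formula fails in $(\omega,\le)$ when $p_n$ is true exactly at the points $\ge n$.

Suppose that its antecedent holds at $W$ under the interpretation $\psi$. In $W$, build a countable support iteration of length $\omega$ whose $n$th iterand is proper and forces that $\psi(n)$ holds in all further proper extensions. By Shelah's iteration theorem, the limit is proper, and so is its quotient over each finite stage (Shelah 1998, Chapter III). Hence every $\psi(n)$ holds in the final extension. ∎

**Question 6.6.** What is the infinitary modal logic of proper forcing over $L$?

All three of our ledgers are prolonged by collapsing cardinals, so they do not apply to classes that preserve cardinals.

**Question 6.7.** Does cardinal-preserving forcing have a ledger? Is its modal logic $\mathsf{S4}$?

## 7 Appendix: changing a prescribed set of cofinalities

We prove Lemma 3.3. The game argument is of a kind familiar from the study of Namba-like forcing in Shelah (1998, Chapters XI and XV) and from Foreman and Magidor (2001).

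*Proof.* A node $t$ of a tree $p\subseteq(\sup R)^{<\omega}$ is *$\kappa$-splitting* if $\{\beta:t^\frown\langle\beta\rangle\in p\}$ is an unbounded subset of $\kappa$. Let $\mathrm{Nm}(R)$ consist of the nonempty trees in which every node has a $\kappa$-splitting extension for every $\kappa\in R$. The order is inclusion.

Fix a sequence $\langle\kappa_n:n<\omega\rangle$ listing each member of $R$ infinitely often. The tree of all $t$ with $t(n)<\kappa_n$ for $n<|t|$ is a condition. By density, the range of the generic branch meets each $\kappa\in R$ in an unbounded set. So these cardinals acquire countable cofinality.

Now let $\lambda\notin R$ be regular and uncountable, and let $p$ force $\dot f\colon\omega\to\lambda$. We find $q\le p$ that forces a bound on $\dot f$.

For $\xi<\lambda$ consider the following game. In round $n$, Builder plays a pair $(p_n,t_n)$, and then Opponent plays $\alpha_n<\kappa_n$. The rules for Builder are:

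- $p_n$ is a condition that decides $\dot f(n)$, with $p_0\le p$ and $p_{n+1}\le p_n$;
- $t_n$ is a $\kappa_n$-splitting node of $p_n$ that is comparable with all nodes of $p_n$;
- $t_{n+1}$ extends $t_n{}^\frown\langle\beta\rangle$ for some $\beta>\alpha_n$.

Builder always has a legal move. She wins if all the decided values are below $\xi$. The game is closed for her, and hence determined.

*Claim.* For some $\xi<\lambda$, Builder has a winning strategy.

*Proof of the Claim.* Otherwise choose a winning strategy $\sigma_\zeta$ for Opponent for each $\zeta<\lambda$. Regard $\sigma_\zeta$ as a function defined on all nonempty finite sequences of pairs of a condition and a node, with values below $\kappa_n$ on sequences of length $n+1$. Take an elementary submodel $N$ of a large $H_\theta$ that contains all these data, including $\langle\sigma_\zeta:\zeta<\lambda\rangle$, and is such that $\xi=N\cap\lambda$ is an ordinal below $\lambda$.

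Builder can play against $\sigma_\xi$ using only moves in $N$. She starts with any legal move in $N$. Suppose that her moves through round $n$ lie in $N$. If $\kappa_n<\lambda$, then $\kappa_n\subseteq N$, so $\alpha_n\in N$. If $\kappa_n>\lambda$, then the supremum of the replies of all the $\sigma_\zeta$ to her moves is below $\kappa_n$ and belongs to $N$. In both cases some $\alpha\in N\cap\kappa_n$ satisfies $\alpha\ge\alpha_n$. By elementarity she has a legal answer to $\alpha$ in $N$, and this also answers $\alpha_n$.

All values decided in this play lie in $N\cap\lambda=\xi$. So she defeats $\sigma_\xi$, a contradiction. This proves the Claim.

Fix such a $\xi$ and a winning strategy. We choose sets $\Pi_n$ of positions that follow the strategy and end with Builder's move in round $n$. The set $\Pi_0$ consists of her opening. For each position in $\Pi_n$, select continuations by one round so that the resulting ordinals $t_{n+1}(|t_n|)$ are distinct and unbounded in $\kappa_n$. These continuations form $\Pi_{n+1}$.

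Let $q$ consist of all initial segments of the nodes played in these positions. For each position in $\Pi_n$, its last node $t_n$ is $\kappa_n$-splitting in $q$, and the nodes of $q$ comparable with $t_n$ belong to its last condition $p_n$. Thus $q$ is a condition and $q\le p$.

By induction on $n$, every infinite branch of $q$ passes through the last node of a position in $\Pi_n$. Any $q'\le q$ has an infinite branch, so it contains such a node $t_n$. Its restriction to the nodes comparable with $t_n$ is then below the corresponding $p_n$, which forces $\dot f(n)<\xi$. Therefore $q$ forces that the range of $\dot f$ is contained in $\xi$. ∎

## References

Baumgartner JE, Harrington LA, Kleinberg EM (1976) Adding a closed unbounded set. J Symb Log 41:481–482

Devlin KJ, Jensen RB (1975) Marginalia to a theorem of Silver. In: Logic Conference, Kiel 1974, Lecture Notes in Mathematics 499, Springer, pp 115–142

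Foreman M, Magidor M (2001) Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$. Acta Math 186:271–300

Hamkins JD (2018) The modal logic of arithmetic potentialism and the universal algorithm. arXiv:1801.04599

Hamkins JD, Leibman G, Löwe B (2015) Structural connections between a forcing class and its modal logic. Israel J Math 207:617–651

Hamkins JD, Löwe B (2008) The modal logic of forcing. Trans Amer Math Soc 360:1793–1817

Hamkins JD, Williams KJ (2021) The $\Sigma_1$-definable universal finite sequence. J Symb Log 86:783–801

Hamkins JD, Woodin WH (2017) The universal finite set. arXiv:1711.07952

Inamdar TC (2013) On the modal logics of some set-theoretic constructions. MSc thesis, Universiteit van Amsterdam

Jensen RB (2014) Subcomplete forcing and $\mathcal L$-forcing. In: E-Recursion, Forcing and C\*-Algebras, World Scientific, pp 83–182

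Jensen RB, Solovay RM (1970) Some applications of almost disjoint sets. In: Mathematical Logic and Foundations of Set Theory, North-Holland, pp 84–104

Mojtahedi M, Pakhomov F, Soldà G (2026) Infinitary provability logic. arXiv:2609.24795

Moore JT (2005) Set mapping reflection. J Math Log 5:87–97

Namba K (1971) Independence proof of $(\omega,\omega_\alpha)$-distributive law in complete Boolean algebras. Comment Math Univ St Pauli 19:1–12

Shelah S (1998) Proper and Improper Forcing, 2nd edn. Springer

Solovay RM (1976) Provability interpretations of modal logic. Israel J Math 25:287–304

Woodin WH (2011) A potential subtlety concerning the distinction between determinism and nondeterminism. In: Infinity: New Research Frontiers, Cambridge University Press, pp 119–129

Xiao H (2024) Modal logics and intermediate logics motivated by an open problem on c.c.c. forcing. Dissertation, Universität Hamburg

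Ya'ar U (2017) The modal logic of $\sigma$-centered forcing and related forcing classes. arXiv:1701.05036
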